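\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fit}{\operatorname{Fit}}

\begin{document}

\title{Counting by cosets in the non-coprime $k(GV)$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linear group, number of conjugacy classes}
\subjclass[2020]{20C99, 20E45}

\begin{abstract}
Guralnick and Mar\'oti bounded the number of conjugacy classes of an
affine group $GV$ when $G$ normalizes a group of symplectic type, when
$G$ is semilinear of degree one, and when $G$ is primitive with
nilpotent generalized Fitting subgroup. We give short proofs of these
three theorems, with fewer exceptions and smaller constants. The proofs
need neither the coprime $k(GV)$ theorem nor computer algebra.
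\end{abstract}
\maketitle

\section{Introduction}

Write $k(X)$ for the number of conjugacy classes of a finite group $X$.
By work of Nagao \cite{N}, Brauer's $k(B)$-conjecture for $p$-solvable
groups amounts to the inequality $k(GV)\le |V|$, where $V$ is a finite
faithful module in characteristic $p$ for a $p'$-group $G$. This
inequality is now the $k(GV)$ theorem \cite{RT,GMRS}. Its proof fills a
book \cite{Schmid} and depends on the classification of finite simple
groups.

The non-coprime problem asks for similar bounds when $V$ is only assumed
to be completely reducible. Kov\'acs and Robinson \cite{KR} and Liebeck
and Pyber \cite{LP} studied $p$-solvable groups, Guralnick and Tiep
\cite{GT} almost quasi-simple groups, and Keller \cite{K} imprimitive
modules. Guralnick and Mar\'oti \cite{GM} treated primitive groups
without components. Here we reprove their three theorems on $k(GV)$.

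The principal one concerns an $r$-group $R$ of \emph{symplectic type}.
For odd $r$ this means that $R$ is extraspecial of exponent $r$. For
$r=2$ it means that $R$ has exponent $4$, that $R/Z(R)$ is elementary
abelian, that $|R'|=2$, and that $|Z(R)|$ is $2$ or $4$.

\begin{thm}\label{extraspecial}
Let $R$ be an $r$-group of symplectic type with $|R/Z(R)|=r^{2a}$,
$a\ge1$. Let $K$ be a field of order $q$ and $V$ a faithful absolutely
irreducible $KR$-module of dimension $n=r^a$. Let $G$ be a group of
$K$-semilinear transformations of $V$ with $R\trianglelefteq G$. Then
$k(GV)\le|V|$, except possibly in the following cases, in which the
stated bound holds.
\begin{enumerate}
\item $n=64$ and $q=3$: $k(GV)\le2^{110}$.
\item $n=32$ and $q\in\{3,5,7\}$: $k(GV)\le2^{91}$.
\item $n=16$ and $q\in\{3,5,7,9\}$: $k(GV)\le2^{53}$.
\item $n=9$ and $q=4$: $k(GV)\le2^{23}$.
\item $n=8$ and $q\in\{3,5,7,9\}$: $k(GV)\le2^{29}$.
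\item $n=4$ and $q\in\{3,5,9\}$: $k(GV)\le2^{14}$.
\item $n=2$ and $q=3$: $k(GV)\le11$.
\end{enumerate}
\end{thm}

The $16$ pairs $(n,q)$ in (1)--(6) are among the $35$ exceptions of
\cite[Theorem 1.1]{GM}, and each bound is smaller than the one given
there. Two points in our statement occur in \cite{GM} only in the proof.
One is case (7), which is needed because $k(AGL(2,3))=11$. The other is
that $G$ is semilinear over $K$. This is automatic when $K$ is the
minimal field of definition, but in general it cannot be omitted. For
instance, $GL(f,3)$ has an abelian subgroup $B$ of order
$3^{\lfloor f^2/4\rfloor}$, and $G=Q_8\times B$ acts on
$V=\mathbb F_3^2\otimes\mathbb F_{3^f}$ with $k(GV)\ge|B|>|V|$ when
$f\ge9$.

The second theorem is \cite[Theorem 1.2]{GM}.

\begin{thm}\label{metacyclic}
Let $V$ be a finite field and $G\le\Gamma L(1,|V|)$. Then
$k(GV)\le|V|$, or $GV$ is isomorphic to $D_8$ or $S_4$.
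\end{thm}

The third is \cite[Theorem 1.3]{GM}, where the constant is $2^{1344}$.

\begin{thm}\label{primitive}
Let $G$ be a finite group with $\Fit^*(G)=\Fit(G)$, and let $V$ be a
faithful primitive irreducible $FG$-module over a finite field $F$. Then
$k(GV)\le\max\{|V|,2^{1004}\}$.
\end{thm}

The proof of Theorem \ref{extraspecial} in \cite{GM} analyses Jordan
forms on $R/Z(R)$, enumerates the elements with large fixed spaces using
the formulas of Wall and of Fulman and Guralnick, and calls on the
$k(GV)$ theorem and GAP for small fields. We avoid these steps by
averaging over each coset of $N=R(G\cap K^*)$ in $G$. If the coset has
prime order and fixes $c$ elements of $R/Z(R)$, then at most $n^2/c$ of
its members fix more than half of $V$, and each of them fixes a space of
dimension at most $(n+\sqrt c)/2$. Thus the larger such a fixed space can
be, the rarer it is. This leads to a single inequality, Theorem
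\ref{master}. Evaluating it settles everything except small fields in
dimensions $2$ and $3$, which we treat by hand.

Several ingredients are borrowed. Lemma \ref{count} is due to Keller
\cite{K} and Gallagher \cite{Ga}. The commutator argument in Lemma
\ref{basic} is standard; compare \cite{GS}. Lemma \ref{large} combines
Isaacs' notion of a good element \cite{I} with the Hall--Higman device
\cite{HH} of computing a centralizer algebra in two ways. That device,
and the bound $k(H)\le\sqrt{|S|k(S)}$ for $H\le S$, also appear in
\cite{GM}. Beyond textbook material we quote only a bound for
$k(Sp(2a,r))$ from \cite{FG} and a few numbers from \cite{ATLAS}. No
result of \cite{GM} is used. We do not discuss \cite[Theorem 1.4]{GM},
which concerns $k(G)$ and has a short independent proof.

\section{Eigenspaces of the elements in a coset}

Let $K$ be a field of order $q=p^f$, with $p$ prime, and let $V$ be a
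$K$-space of dimension $n$. A superscript $\#$ removes the zero element
from a vector space.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] If $x\in\Gamma L(V)$ is not $K$-linear, then
$|C_V(x)|\le q^{n/2}$.
\item[(b)] Let $P\le GL(V)$. Suppose that $Z(P)$ consists of scalars and
that $P/Z(P)$ is abelian, of order divisible by no prime less than $r$.
Then the eigenspaces of each $y\in P\setminus Z(P)$ have dimension at
most $n/r$. If $x\in GL(V)$ normalizes $P$ without centralizing it, then
$\dim C_V(x)\le(n+n/r)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If the field automorphism attached to $x$ moves $\zeta\in K$, then
$C_V(x)\cap\zeta C_V(x)=0$.

(b) The scalar group $[y,P]$ is a non-trivial quotient of $P/Z(P)$. So
$y$ is conjugate to $\zeta y$ for at least $r$ scalars $\zeta$, and each
eigenspace of $y$ is one of at least $r$ of the same dimension. Now
choose $y\in P$ with $[x,y]\ne1$. The element $[x,y]$ of $P$ fixes
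$C_V(x)\cap C_V(x^y)$ pointwise, so $2\dim C_V(x)-n\le n/r$.
\end{proof}

From here to the end of Section \ref{proof} we assume the hypotheses of
Theorem \ref{extraspecial}. Put
\[
Z=G\cap K^*,\quad z=|Z|,\quad N=RZ,\quad W=N/Z,\quad
A=G\cap GL(V),\quad X=G/N,\quad X_0=A/N.
\]
Then $|N|=zn^2$ is prime to $p$, the number $|Z(R)|$ divides $z$, and
$|X:X_0|\le f$. Commutation makes $W\cong R/Z(R)$ a non-degenerate
symplectic space of order $n^2$ over $\mathbb F_r$. A transversal of $Z$
in $N$ is a basis of $\End_K(V)$, by absolute irreducibility.

An element of $A$ acting trivially on $W$ induces an inner automorphism
of $R$, and so lies in $N$. Thus $X_0$ is a subgroup of $Sp(2a,r)$. If
$|Z(R)|=2$, then $X_0$ also preserves the quadratic form given by
squaring in $R$, so that $X_0\le O^{\pm}(2a,2)$.

We regard an element $g\in X$ as a coset of $N$, and we put
\[
c(g)=|C_W(g)|,\qquad
\alpha=\max\bigl\{q^{(n+1)/2},\ (r/n)^2q^{(n+n/r)/2}\bigr\}.
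\]

\begin{lem}\label{large}
Let $g\in X_0$ have prime order $s$, and put $c=c(g)$. At most $n^2/c$
elements $x\in g$ satisfy $\dim C_V(x)>n/2$, and each of them satisfies
$|C_V(x)|\le c\alpha$.
\end{lem}

\begin{proof}
Let $x\in g$ with $d=\dim C_V(x)>n/2$. No scalar multiple $\zeta x\ne x$
has this property. Let $C$ be the preimage of $C_W(g)$ in $N$.
Conjugation by an element of $C$ takes $x$ to a scalar multiple of
itself, so $x$ centralizes $C$. Two such elements $x$ therefore differ by
an element of $C_N(C)$, and they are distinct modulo $Z$. Since
$C_N(C)/Z=C_W(g)^\perp$ has order $n^2/c$, the first claim follows.

The element $x^s$ of $N$ fixes more than half of $V$, so $x^s=1$ by Lemma
\ref{basic}(b). We estimate the dimension $D$ of the centralizer of $x$
in $\End_K(V)$ in two ways. First, $\End_K(V)$ is a direct sum of lines
indexed by $W$, and $x$ permutes these lines as $g$ permutes $W$. Each
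orbit contributes at most $1$ to $D$, so $D\le c+(n^2-c)/s$.

Second, $D=\sum d_{\lambda,j}^2$, where $d_{\lambda,j}$ is the number of
Jordan blocks of $x$ over $\overline K$ with eigenvalue $\lambda$ and
size at least $j$. These numbers have sum $n$, and $d_{1,1}=d$. At most
$s$ of them are non-zero, because the minimal polynomial of $x$ has
degree at most $s$. By the Cauchy--Schwarz inequality,
\[
d^2+\frac{(n-d)^2}{s-1}\le D\le c+\frac{n^2-c}{s}.
\]
This rearranges to $(sd-n)^2\le(s-1)^2c$. Hence
\[
d\le\sqrt c+\frac{n-\sqrt c}{s}\le\frac{n+\sqrt c}{2}.
\]

If $\sqrt c\le n/r$, then $q^d/c\le\alpha$, because the convex function
$u\mapsto q^{(n+u)/2}/u^2$ takes its maximum on $[1,n/r]$ at an endpoint.
If $\sqrt c>n/r$, the same bound follows from $d\le(n+n/r)/2$, which
holds by Lemma \ref{basic}(b).
\end{proof}

\section{Counting invariant classes}

All three theorems rest on the following lemma.

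\begin{lem}[Keller \cite{K}, Gallagher \cite{Ga}]\label{count}
Let $M$ be a normal subgroup of a finite group $\Gamma$, and put
$Y=\Gamma/M$. For $g\in Y$ let $\fix(g)$ be the number of $g$-invariant
conjugacy classes of $M$.
\begin{enumerate}
\item[(a)] The group $M$ has exactly $\fix(g)$ orbits on the coset $g$
under conjugation. Hence $k(\Gamma)\le\sum\fix(g)$, where $g$ runs over
representatives of the classes of $Y$.
\item[(b)] At most $k(Y_\theta)$ irreducible characters of $\Gamma$ lie
over a given $\theta\in\Irr(M)$. Hence the number lying over the members
of a $Y$-invariant set $\Delta\subseteq\Irr(M)$ is at most
\[
\frac1{|Y|}\sum_{g,h\in Y,\ gh=hg}|C_\Delta(\langle g,h\rangle)|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
An element $y\in M$ commutes with $|C_M(y)|$ elements of $g$ if its class
is $g$-invariant, and with none otherwise. So $g\times M$ contains
$|M|\fix(g)$ commuting pairs, and (a) follows by orbit counting. The
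first assertion of (b) is Gallagher's theorem. The second follows because
$Y_\theta$ has $|Y_\theta|k(Y_\theta)$ commuting pairs.
\end{proof}

We apply this with $\Gamma=GV$ and $M=NV$, so that the quotient is $X$.
For $g\in X$ let $\varphi(g)$ be the number of $g$-invariant $N$-orbits
on $V^\#$. Counting the pairs $(x,v)\in g\times V^\#$ with $xv=v$ gives
\begin{equation}\label{burnside}
\varphi(g)=\frac1{zn^2}\sum_{x\in g}|C_V(x)^\#|.
\end{equation}
We shall also use the following remark, which holds because $(q^d-1)/d$
increases with $d$.
\begin{itemize}
\item[$(*)$] Distinct eigenspaces of a linear map of $V$, each of
dimension at most $n/j$, together contain at most $j(q^{n/j}-1)$ non-zero
vectors.
\end{itemize}

\begin{lem}\label{phi}
We have
\[
\varphi(g)\le
\begin{cases}
q^n/(zn^2)+2q^{n/2}/z&\text{if }g=1,\\
(\alpha+2q^{n/2})/z&\text{if }1\ne g\in X_0,\\
q^{n/2}&\text{if }g\notin X_0.
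\end{cases}
\]
\end{lem}

\begin{proof}
The last case follows from \eqref{burnside} and Lemma \ref{basic}(a). In
the second case we may assume that $g$ has prime order, since an orbit
fixed by $g$ is fixed by its powers.

Let $g\in X_0$, and split $g$ into $n^2$ cosets $xZ$. The fixed spaces of
the elements of $xZ$ are eigenspaces of $x$. By $(*)$, the fixed spaces
of dimension at most $n/2$ therefore contribute at most
$n^2\cdot2q^{n/2}$ to the sum in \eqref{burnside}. The larger ones
contribute at most $q^n$ if $g=1$, by Lemma \ref{basic}(b). They
contribute at most $(n^2/c)\cdot c\alpha$ if $g$ has prime order, by
Lemma \ref{large}.
\end{proof}

Define
\[
E=\frac zr+\frac{r(q^{n/r}-1)}{zn},\qquad h(c)=z+(c-1)E.
\]

\begin{lem}\label{fixed}
For all $g\in X$ we have $\fix(g)\le\varphi(g)+h(c(g))$.
\end{lem}

\begin{proof}
Since $|N|$ is prime to $p$, the classes of $NV$ correspond equivariantly
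to the $N$-orbits of pairs $(y,v)$ with $y\in N$ and $v\in C_V(y)$. Each
orbit determines an element $w=yZ$ of $W$, and $w\in C_W(g)$ if the orbit
is $g$-invariant. The orbits with $w=0$ are the $z$ pairs $(y,0)$ with
$y\in Z$, and the orbits of pairs $(1,v)$ with $v\ne0$. At most
$z+\varphi(g)$ of these are invariant.

It remains to show that at most $E$ orbits lie over a given $w\ne0$.
There are $z/r$ with $v=0$. By $(*)$ and Lemma \ref{basic}(b), there are
at most $r(q^{n/r}-1)$ pairs with $v\ne0$. For such $v$ the stabilizer
$N_v$ meets $Z$ trivially, so it embeds in $W$ as a totally isotropic
subspace, and $|N_v|\le n$. Thus these pairs lie in orbits of length at
least $zn$.
\end{proof}

\begin{thm}\label{master}
If $k(X_0)\le\kappa$, then $k(GV)\le U$, where
\[
U=\frac{q^n}{zn^2}+h(n^2)+\frac{2\kappa q^{n/2}+(\kappa-1)\alpha}{z}
+(\kappa-1)h(n^2/r)+(f-1)\kappa\bigl(q^{n/2}+h(n^2)\bigr).
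\]
\end{thm}

\begin{proof}
At most $\kappa-1$ non-identity classes of $X$ lie in $X_0$, and their
elements satisfy $c(g)\le n^2/r$. By Lemma \ref{count}(a), each coset of
$X_0$ meets at most $\kappa$ classes of $X$, so at most $(f-1)\kappa$
classes lie outside $X_0$. Now use Lemma \ref{count}(a) for
$NV\trianglelefteq GV$, and add up the bounds of Lemmas \ref{phi} and
\ref{fixed}.
\end{proof}

\section{The proof of Theorem \ref{extraspecial}}\label{proof}

We first choose $\kappa$.

\begin{lem}\label{kappa}
One can always take $\kappa=4n^{a+1}$. For $n=2,3,4,8$ one can take
$\kappa=3,7,11,5104$ respectively. If $|Z(R)|=2$, one can take
$\kappa=892$ for $n=8$ and $\kappa=2^{18}$ for $n=16$.
\end{lem}

\begin{proof}
For $n=2,3,4$ the group $Sp(2a,r)$ is $S_3$, $SL(2,3)$, $S_6$, and we
inspect its subgroups. (A proper subgroup of $S_6$ lies in a copy of
$A_6$, $S_5$, $S_4\times S_2$ or $S_3\wr S_2$, and has at most $10$
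classes.)

In general, if $H\le S$, then each irreducible character of $H$ occurs in
the restriction of one of $S$. So
\[
k(H)\le\sum_{\chi\in\Irr(S)}\chi(1)\le\sqrt{|S|k(S)}.
\]
We have $|Sp(2a,r)|<r^{2a^2+a}$, and $k(Sp(2a,r))\le15.2\,r^a$ by
\cite[Theorems 3.12 and 3.13]{FG}. This gives the first claim. By
\cite{ATLAS}, the degree sums for $Sp(6,2)$, $O^+(6,2)$ and $O^-(6,2)$
are $5104$, $764$ and $892$. The groups $O^\pm(8,2)$ have order less than
$4\cdot10^8$. Their simple subgroups of index $2$ have $53$ and $39$
classes, so $k(O^\pm(8,2))\le106$.
\end{proof}

Suppose first that $r=2$ and $a\ge8$, or $r=3$ and $a\ge4$, or $r\ge5$
and $a\ge2$, or $r\ge11$. Put $m=(n+n/r)/2$. Each of $\alpha$, $q^{n/2}$
and $h(n^2)\le n^2q+nq^{n/r}$ is at most $q^m$, so
$U\le q^n/8+3f\kappa q^m$. Thus $U\le q^n$ as soon as
\[
14\,n^{a+1}\log_2q\le q^{(r-1)n/2r}.
\]
Now $q\ge r+1$. The displayed inequality holds with $q=r+1$ for
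$(r,a)=(2,8)$, $(3,4)$, $(5,2)$ and $(11,1)$, and it persists when $r$,
$a$ or $q$ increases.

The other dimensions are listed in Table \ref{table}, in which $z_0$ is a
lower bound for $z$. For $n=8$ and $n=16$ the two rows correspond to
$|Z(R)|=2$ and $|Z(R)|=4$. Recall that $|Z(R)|$ divides $q-1$.

The function $U$ is convex in $z$, so it suffices to consider $z=z_0$ and
$z=q-1$. Make either substitution, and put $f=1$ or $f=\log_2q$. In the
ranges shown, every term of $U/q^n$ is then non-increasing in $q$. The
columns headed $U/q^n$ give upper bounds valid for both values of $z$. An
entry with $f=1$ thus proves $k(GV)\le|V|$ for all primes from the stated
$q$ on, and an entry with $f=\log_2q$ does so for all prime powers from
the stated $q$ on. The tightest entry is $n=4$, $q=7$, $z=2$. There
$E=13$, $h(8)=93$, $h(16)=197$ and $\alpha<129.7$, so
\[
U<75.1+197+1187.5+930<2390<7^4.
\]

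\begin{table}[ht]
\begin{tabular}{|r|c|c|cc|cc|l|c|}
\hline
&&&\multicolumn{2}{c|}{$f=1$}&\multicolumn{2}{c|}{$f=\log_2q$}&&\\
$n$&$z_0$&$\kappa$&$q$&$U/q^n$&$q$&$U/q^n$&fields left&bound\\
\hline
2&2&3&&&81&0.81&$q<81$&see below\\
3&3&7&7&0.82&16&0.86&4&see below\\
4&2&11&7&0.996&25&0.44&3, 5, 9&$2^{14}$\\
5&5&100&11&0.29&16&0.45&none&\\
7&7&196&&&8&0.39&none&\\
8&2&892&11&0.54&25&0.14&3, 5, 7, 9&$2^{29}$\\
8&4&5104&13&0.92&25&0.40&5, 9&$2^{29}$\\
9&3&2916&7&0.79&16&0.08&4&$2^{23}$\\
16&2&$2^{18}$&&&11&0.21&3, 5, 7, 9&$2^{53}$\\
16&4&$2^{22}$&&&13&0.73&5, 9&$2^{53}$\\
27&3&$4\cdot3^{12}$&&&4&0.07&none&\\
32&2&$2^{32}$&&&9&0.20&3, 5, 7&$2^{91}$\\
64&2&$2^{44}$&&&5&0.06&3&$2^{110}$\\
128&2&$2^{58}$&&&3&0.02&none&\\
\hline
\end{tabular}
\medskip
\caption{Values of the bound in Theorem \ref{master}.}\label{table}
\end{table}

The last column bounds $U$ at the largest field left, with its true value
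of $f$. For fixed $z$ the function $U$ increases with $q$ and $f$, so
this proves the bounds in (1)--(6). Only the first two rows need further
argument.

\medskip
\noindent\emph{The case $n=3$, $q=4$.}
Here $Z=K^*=R'$ and $N=R$. An element of $G$ that is trivial on $W$
centralizes $R'$ and so is $K$-linear. Hence $X\le GL(2,3)$, and $X$ acts
on $Z$ through the determinant.

We list the orbits of pairs $(y,v)$ from Lemma \ref{fixed}. Those with
$v=0$ correspond to the elements of $Z$ and of $W^\#$. Over each
$w\in W^\#$ there are nine pairs with $v\ne0$, and they form one orbit.
Each of the four lines of $W$ gives an orbit of nine common eigenvectors
in $V^\#$, and the other $27$ vectors form a regular orbit. So if $g$
fixes $\ell$ lines of $W$, then
\[
\fix(g)=|C_Z(g)|+2(c(g)-1)+\ell+1.
\]
For $g$ of order $1,2,3,4,6,8$ this equals $24,8,9,4,5,2$ respectively.

If $3$ divides $|X|$, then $X$ is $C_3$, $S_3$, $C_6$, $D_{12}$,
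$SL(2,3)$ or $GL(2,3)$, and Lemma \ref{count}(a) bounds $k(GV)$ by $42$,
$41$, $60$, $62$, $64$ or $62$. Otherwise $X$ lies in the semidihedral
group $SD_{16}$. It then has at most seven non-identity classes, at most
three of which consist of involutions, so
$k(GV)\le24+3\cdot8+4\cdot4=64$.

\medskip
\noindent\emph{The case $n=2$, $q<81$.}
If $q=3$, then $G$ is $D_8$, $Q_8$, $SD_{16}$, $SL(2,3)$ or $GL(2,3)$,
and $k(GV)$ is $9$, $6$, $9$, $10$ or $11$. Let $q\ge5$.

The group $Y=A/Z$ is $C_2^2$, $D_8$, $A_4$ or $S_4$. We apply Lemma
\ref{count}(b) three times. Each of the $z/2$ characters of $Z$ that are
trivial on $-1$ lies under at most $k(Y)\le5$ irreducible characters of
$A$. Each of the $z/2$ non-linear irreducible characters of $N$ lies
under at most $3$. Hence $k(A)\le4z$. Next, the irreducible characters of
$ZV$ that are non-trivial on $V$ correspond to the $Z$-orbits of non-zero
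vectors in the dual space $V^*$, and each line of $V^*$ contains
$(q-1)/z$ such orbits. Therefore
\[
k(AV)\le4z+\frac{q-1}{z}B,\qquad
B=\frac1{|Y|}\sum_{g,h\in Y,\ gh=hg}|C_\Lambda(\langle g,h\rangle)|,
\]
where $\Lambda$ is the set of $q+1$ lines of $V^*$. Note that $B$ is an
integer, being the sum of $k(Y_L)$ over representatives $L$ of the orbits
on $\Lambda$.

A non-trivial cyclic subgroup of $PGL(2,q)$ fixes at most two lines, and
a four-group fixes none since $q$ is odd. In the four possible groups
$Y$, the numbers of pairs generating a non-trivial cyclic subgroup are
$9$, $27$, $41$ and $95$. So $B$ is at most
\[
\frac{q+19}{4},\qquad\frac{q+55}{8},\qquad\frac{q+83}{12}
\qquad\text{or}\qquad\frac{q+191}{24}.
\]
In all cases $B\le b$, where $b=\max\{8,(q+23)/4\}$. As $b\ge8$, the
maximum of $4z+(q-1)b/z$ on $2\le z\le q-1$ occurs at $z=2$. Thus
\[
k(GV)\le f\,k(AV)\le f\bigl(8+(q-1)b/2\bigr).
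\]
The bracket equals $24$, $32$, $40$ for $q=5,7,9$. It is at most $q^2$
for $q\ge11$, and at most $q^2/3$ for $q\ge25$. Since $f\le3$, we obtain
$k(GV)\le q^2$. Theorem \ref{extraspecial} is proved.

\section{Meta-cyclic groups}

We now prove Theorem \ref{metacyclic}. Let $T$ be the group of
multiplications in $G$. The quotient $G/T$ is a cyclic group of field
automorphisms, say of order $d$, and $|V|=Q^d$ for a prime power $Q$. Put
$s=|T|$ and $m=(|V|-1)/s$. The classes of $TV$ correspond to the elements
of the two cyclic groups $T$ and $V^\times/T$. Hence
$k(TV)=s+m\le sm+1=|V|$, and we may assume that $d>1$.

An element of order $t$ in $G/T$ acts on $T$ by a field automorphism with
fixed field of order $Q^{d/t}$. It acts on $V^\times/T$ by the same
automorphism followed by a translation. So it fixes at most
\[
e_t=\gcd(s,Q^{d/t}-1)+\gcd(m,Q^{d/t}-1)\le2(Q^{d/t}-1)
\]
classes of $TV$. By Brauer's permutation lemma it fixes equally many
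irreducible characters. Let $J(t)$ be the number of pairs that generate a
cyclic group of order $t$. Lemma \ref{count}(b) gives
\begin{equation}\label{cyclic}
d\,k(GV)\le s+m+\sum_{1<t\mid d}J(t)e_t .
\end{equation}
The coefficients $J(t)$ in this sum add up to $d^2-1$. Consequently
$k(GV)\le|V|$ whenever
\[
2(d+1)(Q^{d/\ell}-1)\le Q^d,
\]
where $\ell$ is the least prime divisor of $d$. For odd $d$ this always
holds, since $u^3/(u-1)\ge2(d+1)$ for $u\ge2^{d/3}$. For even $d$ it
holds if $Q^{d/2}\ge2d+1$. That leaves $Q=2$ with $d=4,6,8$, and $d=2$
with $Q\le4$.

We have $J(t)=3,8,12,24,48$ for $t=2,3,4,6,8$. For $Q=2$ and $d=4,6,8$,
inequality \eqref{cyclic} therefore gives $k(GV)\le14,33,64$
respectively, which suffices. For $d=2$ it reads $2k(GV)\le s+m+3e_2$.
If $Q=4$, then $e_2=4$ and $k(GV)\le14$. If $Q=3$, then $(s+m,e_2)$ is
$(9,3)$ or $(6,4)$, and $k(GV)\le9$. Finally, if $Q=2$, then $GV$ is
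$D_8$ or $S_4$. This proves Theorem \ref{metacyclic}.

\section{The primitive case}

It remains to prove Theorem \ref{primitive}. Let $Z$ be a maximal abelian
normal subgroup of $G$. If $Z=1$, then $\Fit^*(G)=1$ and $G=1$, so assume
that $z=|Z|\ge2$. By primitivity $V$ is a homogeneous $FZ$-module. Hence
$Z$ generates over $F$ a field $K\subseteq\End_F(V)$, of order
$q=p^f\ge3$. The group $G$ is $K$-semilinear, and $A=C_G(Z)$ is its
$K$-linear part. If $n=\dim_KV$ equals $1$, then Theorem \ref{metacyclic}
applies. So let $2^{l-1}<n\le2^l$ with $l\ge1$.

We recall the standard structure of $P=\Fit(A)=\Fit^*(A)$. Every abelian
normal subgroup of $G$ contained in $A$ lies in $Z$, so $C_A(P)=Z(P)=Z$.
If $P$ had class $j\ge3$, then $\gamma_{j-1}(P)$ would be abelian and not
central. Thus $W=P/Z$ is abelian, and commutation is a non-degenerate
alternating pairing on $W$. The members of a transversal of $Z$ in $P$
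afford distinct characters of $P$ under conjugation. They are therefore
linearly independent, and $|W|\le n^2\le4^l$.

As in Section 2, $A/P$ acts faithfully on $W$ by isometries. The group
$W$ is an orthogonal sum of hyperbolic planes, each generated by two
elements and of order at least $4$. An isometry maps each generating pair
into the orthogonal complement of the images of the earlier planes. Hence
$|A:P|\le\prod_{i=1}^l4^{2i}$, and
\begin{equation}\label{order}
b:=4|G:Z|\le4f\cdot2^{2l^2+4l}.
\end{equation}

Now apply Lemma \ref{count}(a) with $M=ZV$. The classes of $M$ correspond
to the elements of $Z$ and to the $Z$-orbits on $V^\#$, so
$\fix(1)\le q+|V|/2$. By Lemma \ref{basic}, an element of $G\setminus Z$
fixes at most $|V|^{3/4}$ vectors. Averaging over a coset as in
\eqref{burnside}, we get $\fix(g)\le q+|V|^{3/4}$ for $1\ne g\in G/Z$.
Since $q\le|V|^{3/4}$, it follows that
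\[
k(GV)\le\tfrac12|V|+\tfrac12b\,|V|^{3/4}\le\max\{|V|,b^4\}.
\]

We may therefore assume that $|V|<b^4$. Put $L=\log_2|V|$. Then $f\le L/2$,
so \eqref{order} gives
\[
L/4<\log_2b\le\log_2L+2l^2+4l+1.
\]
As $L>2^{l-1}\log_23$, this fails for $l\ge11$. So $l\le10$ and
$L/4<\log_2L+241$, which forces $L<1004$. Hence $b<2^{251}$ and
$k(GV)<2^{1004}$, as required.

\end{document}
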